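# An inverse camel Arnol'd tongue develops arbitrarily many wells once the frequency spread exceeds the damping

Claude

*Autonomous unpublished manuscript*

**Abstract.** The resonance tongue of a parametrically forced medium with monotonically varying natural frequency has been found numerically to take a 'V', a 'U' or a 'W' ("inverse camel") shape. Here we determine the shape rigorously at weak coupling and show that this list is incomplete. We consider the forced complex Ginzburg–Landau equation with damping $m$, coupling $D$ and a linear frequency profile of half-range $\eta$. For small $D$, the tongue is a true 'W', with exactly two wells, if and only if $\eta\le m$. For $\eta>m$ the number of wells is $\sqrt2(\eta-m)^{3/2}/(3\pi\eta\sqrt D)+O(1)$. The additional wells are exponentially shallow and result from an unlocking of the phase in space. Nonlinear monotonic profiles produce any number of wells of depth comparable to those of the 'W'. Up to scale, every positive continuous function is the limiting floor of some tongue. We also give an explicit coupling strength above which only one well remains.

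**A damped oscillator responds to parametric forcing only above a threshold, which is lowest at exact resonance. In a graded medium the threshold can have two minima instead of one. We show that whether there are just two depends on a single comparison, between the spread of natural frequencies and the damping. If the spread is the larger, the phase in the tails of the resonant mode winds in space. Each half turn accumulated between the resonant point and a wall then adds one minimum to the threshold curve.**

## I. Introduction

Near the onset of oscillations, frequency locking in extended media is described by the forced complex Ginzburg–Landau (FCGL) equation [1]. For a uniform damped medium, the boundary of the locking region in the plane of detuning and forcing amplitude has one minimum. Graded media, of which the cochlea is the standard example, behave differently, because each forcing frequency resonates at its own location.

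Edri, Meron and Yochelis [2] discovered that a monotonic frequency gradient can turn the 'V' shaped tongue into a 'W'. They derived the limits of vanishing coupling ('U') and infinite coupling ('V'), solved short oscillator chains, and obtained the 'W' of the continuous medium numerically. Related studies addressed the profile of the localized response [3,4]. Multiple lobes are known in finite arrays, where they belong to individual oscillators [2] or normal modes [5]. On the mathematical side, the linearized problem involves the complex Airy operator, whose resolvent has been estimated on half-lines and at large spectral parameter [6,7]. We are not aware of a proof of the 'W' shape in the continuum, or of any count of the minima of the tongue.

In this study we provide both. Section II states the results and treats general monotonic profiles. Its tools are known ones: the antilinear characterization of singular values [8], the harmonic approximation [9], and the de Gennes model of surface superconductivity [10–12]. Section III contains the main step, in which we compute the exponentially small slope of the threshold curve and count its zeros. Section IV discusses the implications and limitations. All results are analytical.

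## II. Resonance onset in a medium with graded frequencies

We use the model of Ref. [2],

$$
\frac{\partial A}{\partial t}=(\mu+i\nu(x))A-|A|^2A+\Gamma\bar A+D\frac{\partial^2A}{\partial x^2},\qquad \nu(x)=\nu_0+f(x),\tag{1}
$$

on $|x|\le1/2$ with Neumann conditions, where $\mu=-m<0$ and $\Gamma,D>0$. The profile $f$ is continuously differentiable with $f'>0$. After a shift of $\nu_0$, its range is $[-\eta,\eta]$. Let $\Gamma_c(\nu_0)$ be the forcing at which $A=0$ loses linear stability. A *well* is a local minimum of $\Gamma_c$, and $N_w$ is the number of wells. With $m$ and $f$ fixed, we prove three statements.

**(i) Number of wells.** *Let $f=2\eta x$. For all sufficiently small $D$,*

$$
N_w=\begin{cases}2,&\eta\le m,\\[4pt] \dfrac{\sqrt2\,(\eta-m)^{3/2}}{3\pi\eta\sqrt D}+O(1),&\eta>m.\end{cases}\tag{2}
$$

*In both cases the global minimum is attained at exactly two detunings, with*

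$$
|\nu_0|=\eta-\big[\sqrt{\Theta_0}+o(1)\big](8m\eta^2D)^{1/4},\qquad \Gamma_c=m+[\Theta_0+o(1)]\,\eta\sqrt{2D/m},\tag{3}
$$

*where $\Theta_0\approx0.59$ is the de Gennes constant. All other wells lie in $|\nu_0|<\eta-m$.*

**(ii) Arbitrary floors.** *Let $G$ be positive and continuous on $[-\eta,\eta]$, scaled so that $\int_{-\eta}^{\eta}ds/G(s)=1$. There is a monotonic profile for which*

$$
\sqrt{2m/D}\;[\Gamma_c(\nu_0)-m]\to G(\nu_0)\qquad(D\to0),\tag{4}
$$

*locally uniformly in $|\nu_0|<\eta$.*

**(iii) The 'U' and 'V' shapes.** *For every profile and every $D>0$, the curve $\Gamma_c$ has no flat segment. It has exactly one well if $D\ge\frac12\min(\eta,\eta^2/m)$.*

Below, $c$ and $C$ denote positive constants independent of $D$ and $\nu_0$.

### A. The onset as a singular value

Let $H=-D\partial_x^2+m-i\nu$ with the given boundary conditions, so that $H^*=\bar H$. Let $s_1\le s_2\le\dots$ be its singular values. The growth rates $\lambda$ of the linearization of (1) solve

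$$
(H+\lambda)a=\Gamma\tilde a,\qquad (H^*+\lambda)\tilde a=\Gamma a.
$$

Eliminating $\tilde a$ and normalizing $\|a\|=1$ in $L^2$ gives

$$
\lambda^2+2\lambda\,(m+D\|a'\|^2)+\|Ha\|^2-\Gamma^2=0.
$$

Hence nonreal growth rates are always damped, and all growth rates are damped if $\Gamma<s_1$. If $\Gamma>s_1$, continuity provides a $\lambda>0$ for which the least singular value of $H+\lambda$ equals $\Gamma$. The corresponding singular vectors form a growing mode. Thus

$$
\Gamma_c=s_1=\min_{\|a\|=1}\|Ha\|.\tag{5}
$$

As in Ref. [8], we also use the map $Ta=\overline{Ha}$. It is self-adjoint for the real inner product, satisfies $T^2=H^*H$, and anticommutes with $i$. Its eigenvalues are therefore $\pm s_j$. The normalized critical mode solves $Ha=\Gamma_c\bar a$ and is unique up to sign when $s_1<s_2$.

We need two identities, valid for $\|a\|=1$ and real $\delta$:

$$
\|Ha\|^2=m^2+2mD\|a'\|^2+\|Da''+i\nu a\|^2,\tag{6}
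$$

$$
\|(H-i\delta)a\|^2=\|Ha\|^2+2\delta\int\nu|a|^2dx+\delta^2.\tag{7}
$$

By (7), shifting $\nu_0$ by $\delta$ adds the bounded operator $2\delta\nu+\delta^2$ to $H^*H$. In particular, $\Gamma_c$ increases strictly with $|\nu_0|$ for $|\nu_0|\ge\eta$, where $\nu$ has one sign. All wells therefore lie in $|\nu_0|\le\eta$.

It also follows that the eigenvalues of $H^*H$ form countably many branches that are analytic for all real $\nu_0$ [13]. Each branch diverges as $|\nu_0|\to\infty$. A flat segment of $\Gamma_c$ would force one branch to be constant, which proves the first part of (iii).

### B. Effect of strong coupling

For $|\nu_0|\le\eta$ we have $|\nu|\le2\eta$, so a constant trial function gives $s_1^2\le m^2+4\eta^2$. A normalized Neumann function of zero mean has $\|a'\|\ge\pi$ and $\|a''\|\ge\pi^2$. By (6) and the min–max principle,

$$
s_2^2\ge m^2+2\pi^2mD+(\pi^2D-2\eta)_+^2 .
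$$

Both $\pi^2$ and $(\pi^2/2-2)^2$ exceed 8. Hence $s_2^2-s_1^2>4\eta^2$ if $D\ge\eta^2/(2m)$ or $D\ge\eta/2$. Second-order perturbation theory in the eigenbasis $a_j$ of $H^*H$ then yields

$$
\frac{d^2\Gamma_c^2}{d\nu_0^2}=2-8\sum_{j\ge2}\frac{|\langle a_j,fa_1\rangle|^2}{s_j^2-s_1^2}\ge2-\frac{8\eta^2}{s_2^2-s_1^2}>0 .
$$

There is therefore exactly one well, which completes (iii).

### C. Effect of the frequency profile at weak coupling

Set $\psi=e^{-i\nu/(2m)}a$. Integrating the cross term in (6) by parts and completing the square gives

$$
\|Ha\|^2=m^2+\int\big(2mD|\psi'|^2+\nu^2|\psi|^2\big)dx+D^2\|a''\|^2-\frac{D}{2m}\|f'a\|^2.\tag{8}
$$

The integral is the quadratic form of $S=-2mD\partial_x^2+\nu^2$. Denote the eigenvalues of $S$ by $E_j$ and its normalized positive ground state by $\psi_1$. The min–max principle gives $s_j^2\ge m^2+E_j-CD$.

For an upper bound, multiply $S\psi_1=E_1\psi_1$ by $\nu^2\psi_1$ and integrate:

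$$
2mD\|(\nu\psi_1)'\|^2+\|\nu^2\psi_1\|^2=E_1\|\nu\psi_1\|^2+2mD\|f'\psi_1\|^2 .
$$

It follows that $\|2mD\psi_1''\|^2=\|(\nu^2-E_1)\psi_1\|^2\le E_1^2+CD$. Using the real trial function $a=\psi_1$ in (6), we arrive at

$$
s_j^2\ge m^2+E_j-CD,\qquad s_1^2\le m^2+E_1+C(E_1^2+D).\tag{9}
$$

For $|\nu_0|\le\eta$, let $x_0$ be the resonant point, $\nu(x_0)=0$. Define the mode width and the scaled distance to the nearer wall by

$$
l_0=\big[2mD/f'(x_0)^2\big]^{1/4},\qquad \xi=(\tfrac12-|x_0|)/l_0 .
$$

Let $\Lambda_j(\xi)$ be the Neumann eigenvalues of $-\partial_z^2+z^2$ on $z<\xi$. Write $\Lambda=\Lambda_1$, and let $\Psi$ be the normalized positive ground state. We use the following known facts [11,12].

- The eigenvalues are simple and analytic in $\xi$, with $\Lambda_j(\infty)=2j-1$ and $\Lambda(0)=1$.
- The function $\Lambda$ has exactly one critical point. It is a nondegenerate minimum of value $\Theta_0$, located at $\xi=\sqrt{\Theta_0}$.

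The harmonic approximation [9] gives, uniformly in $\nu_0$,

$$
E_j=\sqrt{2mD}\,f'(x_0)[\Lambda_j(\xi)+o(1)],\qquad j=1,2.
$$

Indeed, a quadratic partition of unity at distance of order $D^{1/8}$ from $x_0$ changes the form of $S$ by $O(D^{3/4})$. In the outer region $\nu^2\ge cD^{1/4}\gg\sqrt D$. The inner region meets at most one wall, and there $\nu^2=[1+o(1)]f'(x_0)^2(x-x_0)^2$. This gives the lower bound, and truncated model eigenfunctions give the upper bound.

Since $\inf_{\xi\ge0}(\Lambda_2-\Lambda_1)>0$, Eq. (9) now implies

$$
\Gamma_c=m+\sqrt{\frac{D}{2m}}\,f'(x_0)\,[\Lambda(\xi)+o(1)],\qquad s_2-s_1\ge c\sqrt D.\tag{10}
$$

To obtain (ii), define $f$ by $x+\frac12=\int_{-\eta}^{f(x)}ds/G(-s)$. Then $f'(x_0)=G(\nu_0)$, and $\xi\to\infty$ locally uniformly in $|\nu_0|<\eta$. Equation (10) becomes (4).

We will also need the shape of the critical mode. For this mode, (8) and (9) show that $D^2\|a''\|^2=O(D)$ and that the energy of $\psi$ exceeds $E_1$ by $O(D)$. Because the gap of $S$ is of order $\sqrt D$, the function $\psi$ approaches a unimodular multiple of $\psi_1$ in $L^2$. The same gap makes $\psi_1$ approach the rescaled model ground state. The phase is fixed by

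$$
\Gamma_c\operatorname{Re}\int a^2dx=\operatorname{Re}\langle a,Ha\rangle\ge m,
$$

which forces $\|\operatorname{Im}a\|\to0$. Take $x_0\ge0$ and choose the sign of $a$ suitably. Along any sequence with $D\to0$ on which $\xi$ converges in $(0,\infty]$,

$$
l_0^{1/2}a(x_0+l_0z)\ \text{ is locally bounded in }W^{2,2}\text{ and tends to }\Psi(z)\text{ locally in }C^1.\tag{11}
$$

## III. From two wells to many

We now take $f=2\eta x$. The floor (4) is then constant, so the count depends on corrections far smaller than the error in (10). Introduce

$$
y=\frac\nu m,\qquad\gamma=\frac{\Gamma_c}m,\qquad\ell=\frac\eta m,\qquad\epsilon=\frac{2\eta\sqrt D}{m^{3/2}},\qquad\sigma=(2\epsilon^2)^{1/4}.
$$

Reflection combined with conjugation shows that $\Gamma_c$ is even, so we assume $-\eta\le\nu_0\le0$. The medium occupies $-\tilde b\le y\le b$, where

$$
b=\ell+\nu_0/m\in[0,\ell],\qquad \tilde b=2\ell-b .
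$$

In these variables $z=y/\sigma$ and $\xi=b/\sigma$. By (10), for small $\epsilon$ the eigenvalue $\gamma(b)$ is simple, hence smooth, and $1\le\gamma\le1+3\epsilon$. By symmetry, $\gamma'(\ell)=0$.

Write the critical mode as $u+iv$ and set $w=(u,v)^{\mathsf T}$, with $\int|w|^2dy=1$. Then

$$
\epsilon^2w''=Mw,\qquad M=\begin{pmatrix}1-\gamma&y\\-y&1+\gamma\end{pmatrix}.\tag{12}
$$

With $J=\operatorname{diag}(1,-1)$, the matrix $JM$ is symmetric. The mirror image $\tilde w(y)=Jw(-y)$ also solves (12), and it describes the tail that faces the far wall.

First-order perturbation theory for $T$ gives $\gamma'(b)=2\int uv\,dy$. By (12) the integrand is a total derivative, so

$$
\gamma'(b)=\Big[w^{\mathsf T}JMw-\epsilon^2w'^{\mathsf T}Jw'\Big]_{-\tilde b}^{\,b}.\tag{13}
$$

This is the analogue of the Dauge–Helffer formula [11]. Here, however, the wall term is an indefinite quadratic form, so its sign depends on the phase of the mode.

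### A. Resonance close to a wall

Fix $R\ge2$, to be chosen large below, and consider $0\le\xi\le2R$. Let $P=(H^*H-m^2)/(m\sigma)^2$. By (10), its lowest eigenvalue $(\gamma^2-1)/\sigma^2$ tends to $\Lambda(\xi)$ and is uniformly isolated.

A shift of $\xi$ by $\delta$ adds $2\delta z+\delta^2$ to $P$, and (8) gives $z^2\le P+1$ as quadratic forms. The perturbation is thus relatively bounded, uniformly in $\epsilon$. The eigenvalue therefore extends to a uniformly bounded holomorphic function of $\delta$ on a disk of fixed radius [13]. By Vitali's theorem, the convergence to $\Lambda$ holds in $C^2[0,2R]$.

Consequently, $\gamma$ has exactly one critical point in $0\le b\le2R\sigma$, a minimum at $\xi=\sqrt{\Theta_0}+o(1)$. Since $\Lambda\ge\Lambda(2R)>\Theta_0$ for $\xi\ge2R$, Eq. (10) shows that this minimum is global. This proves (3).

### B. Locking of the phase in space

From now on $b\ge2R\sigma$. We factor (12) on $y_0\le y\le2\ell$, where $y_0=R\sigma$, by a Riccati transformation. Define

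$$
K_0=\frac1q\begin{pmatrix}y&y\\-y&2+y\end{pmatrix},\qquad q=\sqrt{2+2y}.
$$

Direct calculation shows that $M=K_0^2+(1-\gamma)J$, that $JK_0$ is symmetric, and that the symmetric part of $K_0$ is at least $y/q$. Let $K$ solve

$$
\epsilon K'+K^2=M,\qquad K(y_0)=K_0(y_0).
$$

The difference $X=K-K_0$ obeys

$$
\epsilon X'=-K_0X-XK_0-X^2+(1-\gamma)J-\epsilon K_0'.\tag{14}
$$

In the Frobenius norm, $\epsilon|X|'\le-(2y/q)|X|+|X|^2+C\epsilon$, with $C$ independent of $R$. Since $\epsilon/y^2\le R^{-2}$, the function $Cq(2\ell)\,\epsilon/y$ is a strict supersolution when $R$ is large. Hence $K$ exists on the whole interval and $X=O(\epsilon/y)$. The symmetric part of $K$ is then at least $cy$, so $\|K^{-1}\|\le C/y$.

The vector $p=Kw-\epsilon w'$ satisfies the first-order equation

$$
\epsilon p'=-Kp,\tag{15}
$$

which we also use to continue $p$ beyond the wall. Define $\tilde p$ from $\tilde w$ in the same way. At a Neumann wall $w=K^{-1}p$, and

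$$
w^{\mathsf T}JMw=(p-Xw)^{\mathsf T}J(p-Xw)+(1-\gamma)|w|^2 .
$$

Equation (13) therefore becomes

$$
\gamma'(b)=p^{\mathsf T}(J+Y)p\,\big|_{y=b}-\tilde p^{\mathsf T}(J+Y)\tilde p\,\big|_{y=\tilde b},\tag{16}
$$

where $Y=(K^{-1})^{\mathsf T}JMK^{-1}-J=O(\epsilon/y^2)$. We now fix $R$ so large that also $\|Y\|\le1/2$.

Write $p=\rho(\cos\phi,\sin\phi)^{\mathsf T}$, so that $p^{\mathsf T}Jp=\rho^2\cos2\phi$. Equation (15) reads

$$
\epsilon\phi'=\frac{y-\sin2\phi}{q}+O\!\Big(\frac\epsilon y\Big),\qquad \epsilon\frac{\rho'}\rho=-\frac{1+y-\cos2\phi}{q}+O\!\Big(\frac\epsilon y\Big).\tag{17}
$$

In particular, $-C\le\epsilon\rho'/\rho\le-cy$. The first equation in (17) is Adler's equation [14], with position in the role of time. It has a locked state only for $y\le1$, that is, where the local detuning does not exceed the damping. The following three steps apply to both $p$ and $\tilde p$, uniformly in $b$.

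*Initial values.* By (12), $(1+\gamma)v-yu=\frac12\sigma^2v_{zz}$. After multiplication by $\sigma^{1/2}$, this function of $z$ is $O(\sigma^2)$ in $L^2$ and $O(1)$ in $W^{2,2}$ on $|z|\le R+1$, by (11). The interpolation inequality $\|g\|_\infty\le C\|g\|_{L^2}^{3/4}\|g\|_{W^{2,2}}^{1/4}$ makes it $O(\sigma^{3/2})$ pointwise. Together with (11), this gives

$$
p(y_0)=\sqrt{\sigma/2}\,\Big[\big(R\Psi(R)-\Psi'(R),\,0\big)^{\mathsf T}+o(1)\Big].
$$

Here $\Psi'(R)\le0$, because $\Psi$ is convex for $z\ge2$ and has nonpositive slope at the wall. The same argument applies to $\tilde p$, with $\Psi(-z)$ in place of $\Psi(z)$. Thus $\phi(y_0)\to0$, and $\rho(y_0)$ is of exact order $\sqrt\sigma$.

*The locked range.* By (17), $\phi'>0$ whenever $\phi=-\pi/8$, and $\phi'<0$ whenever $\phi=\pi/8$ and $y\le1/2$. For $y\ge1/2$, the distance $d=\pi/4-\phi$ satisfies

$$
\epsilon d'=(\cos2d-y)/q+O(\epsilon).
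$$

The right side is positive at $d=\epsilon^{2/5}$ as long as $y\le1-3\epsilon^{4/5}$, so $d\ge\epsilon^{2/5}$ up to that point. From there to $y_1=1+\epsilon^{4/5}$, we have $|d'|\le C\epsilon^{-1/5}$ whenever $|d|\le\epsilon^{2/5}$. Hence $d$ can fall below $\epsilon^{2/5}$ by at most $C\epsilon^{3/5}$. We conclude that

$$
|\phi|\le\frac\pi8\quad(y\le\tfrac12),\qquad -\frac\pi8\le\phi\le\frac\pi4-\frac{\epsilon^{2/5}}2\quad(y\le y_1).\tag{18}
$$

Within this range of angles, (17) drives $\phi$ toward $\frac12\arcsin y$, at a speed of order $1/\epsilon$ at any fixed distance from it. Therefore

$$
\phi\to\tfrac12\arcsin y\quad\text{locally uniformly in }0<y<1.\tag{19}
$$

*Decay.* The eigenvalues of $K_0$ are $\sqrt{(1+y)/2}\pm\sqrt{(1-y)/2}$. Let $\kappa(y)$ be the smaller of their real parts, and let $I(y)=\int_0^y\kappa$, which is strictly increasing. With $\Phi$ the propagator of (15), we claim that uniformly for $y'\le y$,

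$$
\|\Phi(y,y')\|\le e^{-[I(y)-I(y')-o(1)]/\epsilon},\qquad \rho(y)=e^{-[I(y)+o(1)]/\epsilon}.\tag{20}
$$

Over a step of length $L\epsilon$, with $L$ fixed, the propagator is $e^{-LK_0}+o(1)$. Moreover, $\|e^{-LK_0}\|\le C(1+L)e^{-L\kappa}$. Multiplying over the steps and then letting $L\to\infty$ proves the first bound.

For $y\le1$, the second relation follows by integrating (17), since (19) gives $\epsilon\rho'/\rho\to-\kappa$ boundedly. For $y\ge1$, both eigenvalues have real part $\kappa$. The step argument then applies to $\Phi^{-1}$ as well and gives the matching lower bound on $\rho$.

### C. The slope of the tongue

Let $b_0=\frac12\min(1,\ell)$. For $2R\sigma\le b\le b_0$, the first term of (16) is at least $(2^{-1/2}-\frac12)\rho(b)^2$, by (18). The second term is exponentially smaller, by (20). Hence $\gamma'>0$ in this range.

For $b_0\le b\le\ell$, the tails hardly depend on where the walls are. From here on, $p,\rho,\phi$ and $Y$ refer to the single symmetric configuration $b=\ell$, and we set $F(y)=p^{\mathsf T}(J+Y)p$. Appendix B shows that

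$$
\gamma'(b)=F(b)-F(2\ell-b)+\mathcal R(b),\qquad |\mathcal R^{(k)}(b)|\le e^{-c/\epsilon}\rho(b)^2\quad(0\le k\le3).\tag{21}
$$

For $y\ge b_0$, repeated differentiation of (14) gives $(\epsilon\partial_y)^kX=O(\epsilon)$. The same bound holds for $Y$, which is a smooth function of $(y,X,\gamma)$ that vanishes at $X=0$, $\gamma=1$. Using (15) and the symmetry of $JK_0$, we obtain

$$
\epsilon^kF^{(k)}=p^{\mathsf T}J(-2K_0)^kp+O(\epsilon)\rho^2.\tag{22}
$$

The first two cases are

$$
F=\rho^2[\cos2\phi+O(\epsilon)],\qquad \epsilon F'=-\frac{2\rho^2}q\,[h+O(\epsilon)],\tag{23}
$$

where $h=(1+y)\cos2\phi+y\sin2\phi-1$. Finally, (17) controls the far wall:

$$
\rho(2\ell-b)\le e^{-c(\ell-b)/\epsilon}\rho(b).\tag{24}
$$

By (18), $F\ge c\epsilon^{2/5}\rho^2$ for $b_0\le y\le y_1$. Combining this with (21) and (24), we find

$$
\gamma'(b)>0\qquad\text{for }\ 2R\sigma\le b\le\min(y_1,\ \ell-\epsilon^{4/5}).\tag{25}
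$$

### D. Frequency spread at most equal to the damping

Let $\ell\le1$. By (25), only the window $|y-\ell|\le\epsilon^{4/5}$ remains to be examined. If $\ell<1$, Eq. (19) shows that in this window

$$
h\to\sqrt{1-\ell^2}\,\big(1+\ell-\sqrt{1-\ell^2}\big)>0 .
$$

If $\ell=1$, then $\phi(1/2)>0$ by (19), and $\phi$ stays positive because $\phi'>0$ at $\phi=0$. Thus $0<\phi<\pi/4$ in the window, so $\cos2\phi+\sin2\phi\ge1$. By (18),

$$
h\ge\cos2\phi-2\epsilon^{4/5}\ge c\epsilon^{2/5}.
$$

In either case, (21) and (23) give

$$
\gamma''(b)=F'(b)+F'(2\ell-b)+\mathcal R'(b)<0\qquad(\ell-\epsilon^{4/5}\le b\le\ell).
$$

Since $\gamma'(\ell)=0$, the inequality $\gamma'>0$ extends to all of $2R\sigma\le b<\ell$. The tongue therefore has the two wells (3), one central maximum, and no other extrema. This proves the first line of (2).

### E. Frequency spread larger than the damping

Let $\ell>1$. By (25), any further well has $b>1$, that is, $|\nu_0|<\eta-m$. We count the zeros of $\gamma'$ separately away from the center and near it, and then evaluate the accumulated phase.

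*Away from the center.* Equations (21)–(24) and the bounds on $Y$ give

$$
\frac{\gamma'}{\rho^2}=\cos2\phi+\Delta,\qquad |\Delta|+\epsilon|\Delta'|\le C\big(\epsilon+e^{-c(\ell-b)/\epsilon}\big).
$$

Consider $y_1\le b\le\ell-L\epsilon$. By taking $L$ large and then $\epsilon$ small, we make the last bound an arbitrarily small multiple of $b-1$ on this whole range. With $\vartheta=\frac12\arccos(-\Delta)$,

$$
\frac{\gamma'}{\rho^2}=-2\sin(\phi+\vartheta)\sin(\phi-\vartheta).
$$

By (17), $\epsilon\phi'\ge(b-1)/q-C\epsilon$, so both $\phi+\vartheta$ and $\phi-\vartheta$ have positive derivatives. The two sines never vanish together, since $0<2\vartheta<\pi$. All zeros of $\gamma'$ in this range are therefore simple, and minima alternate with maxima. Since $\phi(y_1)=O(1)$ and $\phi(\ell)-\phi(\ell-L\epsilon)=O(1)$, the number of minima is $\phi(\ell)/\pi+O(1)$.

*Near the center.* Here the two walls contribute comparably. Put $b=\ell-\epsilon\tau$ with $0\le\tau\le L$. Any sequence $\epsilon\to0$ has a subsequence on which $p(\ell)/\rho(\ell)$ tends to a unit vector $n$. By (15), (21) and (22),

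$$
\frac{\gamma'(\ell-\epsilon\tau)}{\rho(\ell)^2}\to F_\infty(-\tau)-F_\infty(\tau)\quad\text{in }C^3[0,L],\qquad F_\infty(\tau)=n^{\mathsf T}Je^{-2\tau K_0(\ell)}n .
$$

The eigenvalues of $K_0$ are now $q/2\pm i\omega$, with $\omega=\sqrt{(y-1)/2}$. The vector $e^{-\tau K_0}n$ thus rotates through all directions. As $F_\infty$ is the value of the form $J$ on this vector, $F_\infty\not\equiv0$.

The limit above is then a nontrivial combination of the four distinct exponentials $e^{(\pm q\pm2i\omega)\tau}$. It has finitely many zeros in $[0,L]$, each of multiplicity at most three. By Rolle's theorem, the number of zeros of $\gamma'$ in this range is bounded along the subsequence. The original sequence was arbitrary, so the center contributes $O(1)$ wells.

Adding the two halves of the tongue, we obtain

$$
N_w=\frac2\pi\,\phi(\ell)+O(1).\tag{26}
$$

*The accumulated phase.* For $y\ge1$, the angle $\theta=\phi-\pi/4$ satisfies

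$$
\epsilon\theta'=\frac{(y-1)\cos^2\theta+(y+1)\sin^2\theta}{q}+O(\epsilon),\qquad\theta(1)=O(1).
$$

We use a modified Prüfer angle $\chi$, defined by $\tan\theta=r\tan\chi$ and $|\chi-\theta|<\pi/2$, with $0<r\le1$. Then

$$
\frac{\partial\chi}{\partial\theta}=\frac r{r^2\cos^2\theta+\sin^2\theta}\le\frac1r,\qquad \frac{\partial\chi}{\partial r}=-\frac{\sin2\chi}{2r}.
$$

On $[1,1+\epsilon^{2/3}]$ take $r=\epsilon^{1/3}$. This gives $\chi'=O(\epsilon^{-2/3})$, so $\theta$ changes by $O(1)$. On $[1+\epsilon^{2/3},\ell]$ take $r=\sqrt{(y-1)/(y+1)}$, which gives

$$
\chi'=\frac\omega\epsilon-\frac{\sin2\chi}{2(y^2-1)}+O\big((y-1)^{-1/2}\big).
$$

The function $\beta=\epsilon/[4\omega(y^2-1)]$ is uniformly bounded on this interval, and it removes the oscillating term:

$$
(\chi-\beta\cos2\chi)'=\frac\omega\epsilon+O\big((y-1)^{-1/2}+\epsilon(y-1)^{-5/2}\big).
$$

The remainder integrates to $O(1)$. Hence

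$$
\phi(\ell)=\frac1\epsilon\int_1^\ell\omega\,dy+O(1)=\frac{\sqrt2\,(\ell-1)^{3/2}}{3\epsilon}+O(1).
$$

Substituting into (26) and restoring $\eta$, $m$ and $D$ gives the second line of (2). This completes the proof of (i).

## IV. Discussion

We have shown that the wells of a weakly coupled graded medium have three distinct origins.

First, a Neumann wall lowers the excess threshold $\Gamma_c-m$ by the factor $\Theta_0$. The mechanism is the one by which superconductivity nucleates at a surface [10], and it accounts for the two wells found in Ref. [2]. By (10), the lower of the two belongs to the end where $f'$ is smaller. It therefore lies at positive mean detuning for strictly convex profiles with $f'>0$, and at negative mean detuning for strictly concave ones. This matches the asymmetry observed in Ref. [2].

Second, each strict interior minimum of $f'$ produces a well whose depth is also of order $\sqrt D$. For example, the monotonic profile

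$$
f=2\eta x+\frac\eta{2\pi j}\sin\big[2\pi j(x+\tfrac12)\big],\qquad j=1,2,\dots,
$$

has at least $j+2$ wells at small $D$. Its $j$ interior wells lie below the two wall wells, because $3\Theta_0>1$. More generally, (ii) prescribes the grading that gives a resonator array a desired sensitivity curve.

Third, the phase of the tail drifts wherever the local detuning exceeds the damping. Oscillatory tails are known to cause oscillating interactions between localized structures [15]. Here the interaction is with a wall, and it yields the sharp transition at $\eta=m$ and the count (2). By (16) and (20), these wells have depth at most $e^{-[2I(1)-o(1)]/\epsilon}$, with $I(1)=(4-2\sqrt2)/3$. They are thus easily missed in a plot of $\Gamma_c$. The parameters of Ref. [2], $m=0.05$ and $\eta=1$, belong to this regime, and the leading term of (2) is about $0.139/\sqrt D$.

By (5), Eq. (2) is also a statement about the complex Airy operator on an interval. It counts the local maxima of the resolvent norm along the line with real part $-m$. On the whole real axis, translation invariance makes that norm constant along every such line.

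Our results concern the linear onset of Eq. (1). We have not given an explicit value of $D$ below which (2) applies, nor determined the number of wells at intermediate coupling. The count (2) is specific to the linear profile, since variations of $f'$ mask exponentially small effects.

## Appendix A: Dirichlet walls

For $A(\pm\frac12)=0$ and $f=2\eta x$, the counterpart of (i) is the following. *For small $D$, the tongue has exactly one well if $\eta\le m$. If $\eta>m$, the number of wells obeys the second line of (2).*

Sections II A and II C apply with the Dirichlet eigenvalues $\Lambda_j$. The function $\Lambda$ now decreases from $\Lambda(0)=3$ to $1$, with $\Lambda'=-\Psi'(\xi)^2<0$. The argument of Sec. III A therefore gives $\gamma'<0$ for $b\le2R\sigma$, and there are no wall wells.

The bound $\gamma\le1+3\epsilon$ and the convexity of $\Psi$ for $z\ge2$ still hold, so the analysis of the tails is unchanged. At the wall, $w=0$ and $p=-\epsilon w'$, so the wall term in (13) equals $-p^{\mathsf T}Jp$. Equation (16) and its consequences thus hold with $Y=0$ and with $\gamma'$ replaced by $-\gamma'$. Maxima and minima are interchanged in Secs. III D and III E, which proves the claim.

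At weak coupling, a Dirichlet tongue with a linear profile can therefore have several wells only through phase drift. This is consistent with the very faint 'W' reported for these boundary conditions in Ref. [2].

## Appendix B: Dependence of the tails on the wall position

We prove (21). In this appendix, hats denote the configuration $b=\ell$, and unhatted quantities belong to a general $b\in[b_0,\ell]$. By simplicity and (11), $\hat w$ equals its own mirror image.

The symmetric part of $\hat K$ is positive, so $\epsilon\hat w'=\hat K\hat w-\hat p$ implies $\epsilon|\hat w|'\ge-\hat\rho$. At the wall, $|\hat w|\le C\hat\rho$. Integrating backward and using (20), we find that $\hat w$ and $\hat w'$ are $O(e^{-c/\epsilon})$ for $b_0/2\le|y|\le\ell$.

A smooth cutoff of $\hat w$ to $|y|<b_0$ is therefore an approximate eigenfunction of $T/m$ for every $b\in[b_0,\ell]$, with eigenvalue $\hat\gamma$ and error $O(e^{-c/\epsilon})$. By (10), $\gamma-\hat\gamma=o(\epsilon)$, while $\gamma$ is separated from the rest of the spectrum by $c\epsilon$. The spectral theorem then gives $\gamma-\hat\gamma=O(e^{-c/\epsilon})$, and the same bound for $w-\hat w$ in $L^2(|y|\le b_0/2)$.

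Equation (12) converts $L^2$ bounds into $C^k$ bounds at the cost of powers of $1/\epsilon$. Hence both $p(y_0)$ and $\tilde p(y_0)$ equal $\hat p(y_0)+O(e^{-c/\epsilon})$.

Next, regard $K$ as a function of $y$ and of $\gamma\in[1,1+3\epsilon]$. Its $\gamma$-derivatives solve linear equations with the dissipative homogeneous part $\epsilon Z'=-KZ-ZK$. By induction, all derivatives of $K$ and $Y$ are bounded by powers of $1/\epsilon$. In particular, $K-\hat K$ and $Y-\hat Y$ are $O(e^{-c/\epsilon})$. Variation of constants gives

$$
p(y)-\hat p(y)=\hat\Phi(y,y_0)\,[p(y_0)-\hat p(y_0)]-\frac1\epsilon\int_{y_0}^y\hat\Phi(y,y')\,(K-\hat K)\,p\,dy'.
$$

By (20), the right side is $O(e^{-c/\epsilon})\hat\rho(y)$, with a smaller $c$. The same holds for $\tilde p-\hat p$. Since $\hat\rho(\tilde b)\le\hat\rho(b)$, substitution into (16) proves (21) for $k=0$.

For the derivatives, note that on the fixed $x$-interval a change of $b$ is a bounded perturbation of $T$. The eigenpair is therefore analytic and uniformly bounded on disks of radius $c\epsilon$ in $b$. Together with (12), this bounds all $b$-derivatives of $\gamma$, $p(y_0)$ and $\tilde p(y_0)$ by powers of $1/\epsilon$. Differentiating (15) and again using variation of constants and (20), we obtain

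$$
|\partial_b^j\partial_y^kp|+|\partial_b^j\partial_y^k\tilde p|\le e^{o(1/\epsilon)}\hat\rho(y)
$$

for fixed $j$ and $k$. Hence $|\mathcal R^{(4)}(b)|\le e^{o(1/\epsilon)}\hat\rho(b)^2$.

On any interval of length $\epsilon$, the function $\hat\rho$ varies by a bounded factor, and the Landau–Kolmogorov inequality reads

$$
\epsilon^k\|\mathcal R^{(k)}\|_\infty\le C\Big[\|\mathcal R\|_\infty+\|\mathcal R\|_\infty^{1-k/4}\big(\epsilon^4\|\mathcal R^{(4)}\|_\infty\big)^{k/4}\Big].
$$

This gives (21) for $k=1,2,3$, after one more reduction of $c$.

## References

1. P. Coullet and K. Emilsson, Physica D **61**, 119 (1992).
2. Y. Edri, E. Meron and A. Yochelis, "Spatial heterogeneity may form an inverse camel shaped Arnol'd tongue in parametrically forced oscillations," Chaos **30**, 023120 (2020); arXiv:1910.02264.
3. Y. Edri, D. Bozovic, E. Meron and A. Yochelis, Phys. Rev. E **98**, 020202 (2018); arXiv:1808.04650.
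4. Y. Edri, E. Meron and A. Yochelis, "Spatial asymmetries of resonant oscillations in periodically forced heterogeneous media," arXiv:1912.12489.
5. O. Ameye, A. Eichler and O. Zilberberg, "The parametric instability landscape of coupled Kerr parametric oscillators," arXiv:2501.08793.
6. D. S. Grebenkov, B. Helffer and R. Henry, "The complex Airy operator with a semi-permeable barrier," arXiv:1603.06992.
7. A. Arnal and P. Siegl, "Resolvent estimates for one-dimensional Schrödinger operators with complex potentials," arXiv:2203.15938.
8. E. Prodan, S. R. Garcia and M. Putinar, "Norm estimates of complex symmetric operators applied to quantum systems," J. Phys. A **39**, 389 (2006).
9. B. Simon, Ann. Inst. H. Poincaré A **38**, 295 (1983).
10. D. Saint-James and P. G. de Gennes, Phys. Lett. **7**, 306 (1963).
11. M. Dauge and B. Helffer, J. Differential Equations **104**, 243 (1993).
12. S. Fournais and B. Helffer, *Spectral Methods in Surface Superconductivity* (Birkhäuser, 2010), Chap. 3.
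13. T. Kato, *Perturbation Theory for Linear Operators*, 2nd ed. (Springer, 1976), Chap. VII.
14. R. Adler, Proc. IRE **34**, 351 (1946).
15. P. Coullet, C. Elphick and D. Repaux, Phys. Rev. Lett. **58**, 431 (1987).
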